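\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Invariant Einstein metrics on $V_3(\R^n)$]
{The invariant Einstein metrics on the Stiefel manifolds $V_3(\R^n)$, $n\ge6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

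\begin{document}

\begin{abstract}
We classify the $\SO(n)$-invariant Einstein metrics on the Stiefel manifold
$V_3(\R^n)=\SO(n)/\SO(n-3)$ for every $n\ge6$. The invariant metrics form a
twelve-parameter family, on which the normalizer of the isotropy group acts
through $\SO(3)$. We first show that the stabilizer of an Einstein metric
contains a Klein four group, and then that it is all of $\SO(3)$.
Consequently the two metrics found by Jensen in 1973 are, up to scale, the
only invariant Einstein metrics on $V_3(\R^n)$. The method adapts the one
by which Gu and Qi recently settled the case of $S^3\times S^3$, the
universal cover of $V_3(\R^4)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and main results}

The Stiefel manifolds $V_k(\R^n)=\SO(n)/\SO(n-k)$ of orthonormal $k$-frames
are among the oldest sources of homogeneous Einstein metrics
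\cite{Kobayashi,Sagle,Jensen}. Their $\SO(n)$-invariant Einstein metrics
have been classified for $k\le2$; see \cite{BH,Kerr}. In this paper we
carry out the classification for $k=3$ and all $n\ge6$, with no
additional symmetry assumption.

\subsection{Geometric conventions}

Throughout, $n\ge6$ and
\[
m=n-3\ge3,\qquad N=m+1\ge4 .
\]
Split $\R^n=\R^3\oplus\R^m$ and let $\SO(m)$ act on the second summand,
whose standard basis is $\epsilon_1,\dots,\epsilon_m$. For $u,v\in\R^3$,
let $\hat u\in\mathfrak{so}(3)$ be the map $w\mapsto u\times w$, and put
$v_\mu=v\epsilon_\mu^T-\epsilon_\mu v^T$. These elements span the
reductive complement
\[
\mathfrak m=\mathfrak{so}(3)\oplus(\R^3\otimes\R^m)
\]
of $\mathfrak{so}(m)$ in $\mathfrak{so}(n)$. The group $\SO(m)$ acts
trivially on $\mathfrak{so}(3)$. Since $m\ge3$, the only endomorphisms of
$\R^m$ commuting with $\SO(m)$ are the scalars. The invariant metrics on
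$V_3(\R^n)$ therefore correspond to the pairs $(A,B)$ of positive-definite
symmetric $3\times3$ matrices, through
\begin{equation}\label{eq:metric}
g(\hat u,\hat u')=u^TAu',\qquad g(\hat u,v_\mu)=0,\qquad
g(v_\mu,w_\nu)=\delta_{\mu\nu}\,v^TBw .
\end{equation}

Rotating the frames defines a right action of $\SO(3)$ on $V_3(\R^n)$. It
permutes the invariant metrics by $(A,B)\mapsto(UAU^T,UBU^T)$, and we write
\[
K(g)=\{U\in\SO(3): UAU^T=A,\ UBU^T=B\}
\]
for the stabilizer of $g$. The \emph{Jensen metrics} $g_\pm$ are given by
\begin{equation}\label{eq:jensen}
A=a_\pm I,\qquad B=I,\qquad a_\pm=\frac{n-2\pm\sqrt{n^2-5n+5}}{n-1}.
\end{equation}

\subsection{Previous results and the case of three-frames}

Kobayashi \cite{Kobayashi} found an invariant Einstein metric on
$V_2(\R^n)$. Back--Hsiang \cite{BH} and Kerr \cite{Kerr} proved that for
$n\ge5$ it is the only one up to scale. For $k\ge3$, Sagle \cite{Sagle}
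found one invariant Einstein metric and Jensen \cite{Jensen} obtained two,
both invariant under $\SO(n)\times\SO(k)$.

Later work imposes extra symmetry in order to make the metric diagonal with
few parameters, and then solves the resulting polynomial system. In this way
Arvanitoyeorgos--Dzhepko--Nikonorov \cite{ADN} and
Arvanitoyeorgos--Sakane--Statha \cite{ASS} found further Einstein metrics
for various $k\ge4$. For instance, $V_4(\R^n)$ carries at least four when
$n\ge6$ \cite{ASS}. Such arguments give lower bounds only. An upper bound
has to deal with the off-diagonal parameters that come from equivalent
summands of the isotropy representation. For $k=3$ these are three trivial
summands and three copies of $\R^m$.

The closest earlier result concerns $V_3(\R^4)=\SO(4)$. Completing work of
Nikonorov--Rodionov \cite{NR} and Belgun--Cort\'es--Haupt--Lindemann
\cite{BCHL}, Gu and Qi \cite{GQ} showed that $S^3\times S^3$ has exactly two
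left-invariant Einstein metrics up to homothety and isometry. To our
knowledge, no classification was available for any $V_k(\R^n)$ with $k\ge3$
and $n\ge5$.

\subsection{Main theorems}

We begin by showing that an Einstein metric can be diagonalized.

\begin{theorem}[Automatic symmetry]\label{thm:auto}
Let $n\ge6$. If the metric $g$ given by $(A,B)$ is Einstein, then $AB=BA$.
In particular, $K(g)$ contains a Klein four group.
\end{theorem}

This finite symmetry then forces the largest possible one.

\begin{theorem}[Symmetry enhancement]\label{thm:enhance}
Let $n\ge6$. If the metric $g$ given by $(A,B)$ is Einstein and $AB=BA$,
then $A$ and $B$ are scalar matrices. That is, $K(g)=\SO(3)$.
\end{theorem}

The two statements reduce the Einstein condition to Jensen's quadratic
equation.

\begin{theorem}[Classification]\label{thm:class}
For every $n\ge6$, an $\SO(n)$-invariant metric on $V_3(\R^n)$ is Einstein
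if and only if it is a positive multiple of $g_+$ or of $g_-$. No multiple
of $g_+$ is isometric to $g_-$.
\end{theorem}

We do not treat $n=5$. There the isotropy group is $\SO(2)$, and $B$ must be
allowed to be Hermitian. By \cite{ASS}, the analogue of
Theorem~\ref{thm:class} is false for $k=4$.

\subsection{Outline of the proof}

The strategy is taken from \cite{GQ}. One keeps the metric in the form of
$3\times3$ matrices and differentiates the scalar curvature as a matrix
function. The off-diagonal equations, combined with cofactor identities and
a spectral bound, force common axes. The remaining anisotropy is removed by
showing that the difference of two diagonal equations cannot vanish. The
estimates needed here are different from those of \cite{GQ}, and we do not
use the theorems of that paper.

Sections~\ref{sec:linear}--\ref{sec:critical} derive the Einstein equations.
Section~\ref{sec:bound} proves the spectral bound, and
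Section~\ref{sec:auto} deduces Theorem~\ref{thm:auto}. In
Sections~\ref{sec:setup}--\ref{sec:difference} we suppose that $B$ is not
scalar and obtain an identity expressing $N$ in terms of the eigenvalues of
$A$ and $B$. This identity gives a weak lower bound for the largest
eigenvalue of $A$. A quadratic inequality improves the bound, and the
improved bound turns the identity into $N<4$. Section~\ref{sec:synthesis}
completes the classification.

\section{Linear-algebraic preliminaries}\label{sec:linear}

Let $\Sym_3^+$ be the cone of positive-definite symmetric $3\times3$
matrices. Gradients are taken with respect to $\tr(XY)$. The letters
$i,j,k$ denote the indices $1,2,3$ in some order. For $A,B\in\Sym_3^+$ put
\begin{align*}
\Phi(A)&=2\tr A^{-1}-\frac{\tr(A^2)}{\det A},\qquad
\cR(A)=2A^{-1}+\frac{2A^2-\tr(A^2)I}{\det A},\\
\cL(B)&=(\tr B\,\tr B^{-1}-3)I-(\tr B)B^{-1}-(\tr B^{-1})B .
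\end{align*}
The maps $\cR$ and $\cL$ commute with orthogonal conjugation. The matrix
$\cR(A)$ is twice the Ricci endomorphism of the left-invariant metric $A$ on
$\SO(3)$; compare \cite{Milnor}.

\begin{lemma}\label{lem:L}
Let $B=\diag(b_1,b_2,b_3)\in\Sym_3^+$. Then $\cL(B)$ is diagonal, with
\[
\cL(B)_{ii}=\frac{b_j}{b_k}+\frac{b_k}{b_j}-2=\frac{(b_j-b_k)^2}{b_jb_k}.
\]
Let $H_i$ be the matrix with entries $1$ in positions $(j,k)$ and $(k,j)$
and $0$ elsewhere. In the direction $H_i$, the functions $\tr B$,
$\tr B^{-1}$ and $\det B$ have derivative zero, and
\[
D\cL_B[H_i]=\frac{b_i^2-b_jb_k}{\det B}\,H_i .
\]
\end{lemma}

\begin{proof}
We have $\cL(B)=\bigl((\tr B)I-B\bigr)\bigl((\tr B^{-1})I-B^{-1}\bigr)-4I$,
which gives the first formula. The derivative of $B^{-1}$ in the direction
$H_i$ is $-H_i/(b_jb_k)$. Hence the three scalar functions are stationary,
and
\[
D\cL_B[H_i]=\Bigl(\frac{\tr B}{b_jb_k}-\tr B^{-1}\Bigr)H_i
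=\Bigl(\frac{b_i}{b_jb_k}-\frac1{b_i}\Bigr)H_i .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:R}
Let $A\in\Sym_3^+$ have eigenvalues $a_1,a_2,a_3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nabla\Phi(A)=-\cR(A)A^{-1}$.
\item $\displaystyle
\cR(A)=4A^{-1}+\frac{\tr A}{\det A}\bigl(2A-(\tr A)I\bigr)$.
\item The corresponding eigenvalues of $\cR(A)$ are
\[
r_i=\frac{a_i^2-(a_j-a_k)^2}{a_1a_2a_3}.
\]
They satisfy
\[
r_i-r_j=\frac{2(a_i-a_j)(a_i+a_j-a_k)}{a_1a_2a_3},\qquad
r_j+r_k=\frac{2(a_j+a_k-a_i)}{a_ja_k}.
\]
\item If $a_k$ is a largest eigenvalue and $i\ne k$, then $r_i\le2/a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\nabla\det A=\cof A=(\det A)A^{-1}$. For (ii),
substitute the Cayley--Hamilton identity
\[
2A^2-\tr(A^2)I=2(\tr A)A-(\tr A)^2I+2(\det A)A^{-1}
\]
into the definition of $\cR$. Part (iii) is a direct expansion. The
inequality in (iv) is equivalent to $(a_i-a_j)^2\le(a_k-a_j)^2+a_j^2$, and
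this holds because $-a_j\le a_i-a_j\le a_k-a_j$.
\end{proof}

\section{Scalar curvature in matrix coordinates}\label{sec:scalar}

\begin{proposition}\label{prop:scalar}
For the metric \eqref{eq:metric}, the function $S=2\scal_g$ is
\begin{equation}\label{eq:S}
S(A,B)=\Phi(A)+m\Bigl(2N\tr B^{-1}-\frac{\tr(AB)}{\det B}
-\tr\bigl(A^{-1}\cL(B)\bigr)\Bigr).
\end{equation}
The volume is a constant multiple of $\bigl(\det A\,(\det B)^m\bigr)^{1/2}$.
\end{proposition}

\begin{proof}
Let $(Z_a)$ be a $g$-orthonormal basis of $\mathfrak m$, and let
$\mathcal B$ be the Killing form of $\mathfrak{so}(n)$. By
\cite[7.39]{Besse},
\[
S=-\frac12\sum_{a,b}\bigl|[Z_a,Z_b]_{\mathfrak m}\bigr|_g^2
-\sum_a\mathcal B(Z_a,Z_a).
\]
Since $\mathcal B(X,Y)=N\tr(XY)$, the Killing term contributes
$2N(\tr A^{-1}+m\tr B^{-1})$. The brackets are
\[
[\hat u,\hat u']=\widehat{u\times u'},\qquad
[\hat u,v_\mu]=(u\times v)_\mu,\qquad
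[v_\mu,w_\nu]_{\mathfrak m}=\delta_{\mu\nu}\,\widehat{v\times w}.
\]
If $v,w$ run through a $B$-orthonormal basis of $\R^3$, then
\[
\sum_{v,w}(v\times w)(v\times w)^T=2\cof(B^{-1})=\frac{2B}{\det B},
\]
and similarly for $A$. The first and third types of bracket therefore
contribute $2\tr(A^2)/\det A$ and $2m\tr(AB)/\det B$ to the sum of squares.

For the second type we may assume that $B$ is diagonal. For fixed $u$,
\[
\sum_v(u\times v)^TB(u\times v)
=\sum_iu_i^2\Bigl(\frac{b_j}{b_k}+\frac{b_k}{b_j}\Bigr)
=u^T\bigl(\cL(B)+2I\bigr)u .
\]
These brackets thus contribute $2m\tr\bigl(A^{-1}(\cL(B)+2I)\bigr)$. Adding
the terms gives \eqref{eq:S}. The volume formula is immediate from
\eqref{eq:metric}.
\end{proof}

\section{Einstein critical equations}\label{sec:critical}

For invariant symmetric tensors $h$ on a compact homogeneous space, the
derivative of the scalar curvature is $-\langle\Ric_g,h\rangle_g$; see
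\cite[Chapter~4]{Besse}. Hence $\Ric_g=\frac\rho2\,g$ if and only if
\begin{equation}\label{eq:EL}
\nabla_AS=-\rho A^{-1},\qquad \nabla_BS=-m\rho B^{-1}.
\end{equation}
Here $\rho>0$. Indeed, if $\rho\le0$, Bochner's theorem would make every
Killing field parallel. The homogeneous manifold $V_3(\R^n)$ would then be
flat, whereas it is compact and simply connected.

Using the action of $\SO(3)$, we assume from now on that
\begin{equation}\label{eq:gauge}
B=\diag(b_1,b_2,b_3),\qquad b_1\ge b_2\ge b_3 .
\end{equation}
We write $\alpha_{jk}$ for the entries of $A^{-1}$, and $\cR_{jk}$ for those
of $\cR(A)$.

\begin{proposition}\label{prop:equations}
An Einstein metric satisfies
\begin{align}
\rho&=\cR_{ii}+m\,\frac{A_{ii}-\alpha_{ii}(b_j-b_k)^2}{b_jb_k},
\label{eq:diagA}\\
A_{jk}&=(b_jb_k-b_i^2)\,\alpha_{jk},\label{eq:off1}\\
\cR_{jk}&=m\Bigl(\frac{b_i}{b_j}+\frac{b_i}{b_k}-2\Bigr)\alpha_{jk}.
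\label{eq:off2}
\end{align}
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:S} with respect to $B$ in the direction $H_i$. By
Lemma~\ref{lem:L} and \eqref{eq:EL},
\[
-\frac{2m}{\det B}\bigl(A_{jk}+(b_i^2-b_jb_k)\alpha_{jk}\bigr)=0,
\]
which is \eqref{eq:off1}.

Next, multiply the first equation in \eqref{eq:EL} by $-A$ on the right. By
Lemma~\ref{lem:R}(i), it becomes
\[
\cR(A)+m\Bigl(\frac{BA}{\det B}-A^{-1}\cL(B)\Bigr)=\rho I .
\]
The diagonal entries give \eqref{eq:diagA}. The $(j,k)$ entry is
\[
\cR_{jk}=m\Bigl(\frac{b_i}{b_j}+\frac{b_j}{b_i}-2\Bigr)\alpha_{jk}
-m\frac{A_{jk}}{b_ib_k}.
\]
Substituting \eqref{eq:off1} yields \eqref{eq:off2}.
\end{proof}

\section{A spectral bound along invariant axes}\label{sec:bound}

\begin{proposition}\label{prop:axis}
Let $g$ be Einstein, and assume \eqref{eq:gauge}. If $i\in\{1,2\}$ and the
$i$th coordinate axis is invariant under $A$, then
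\[
A_{ii}<A_{jj}+A_{kk}.
\]
\end{proposition}

\begin{proof}
Suppose that $A_{ii}\ge A_{jj}+A_{kk}$. Then the eigenvalue $A_{ii}$ is at
least the sum of the other two eigenvalues of $A$. By
Lemma~\ref{lem:R}(iii), $\cR_{ii}>0$, and $\cR(A)$ is negative semidefinite
on the $(j,k)$ coordinate plane. In particular $\cR_{jj},\cR_{kk}\le0$.

Since $A$ is positive definite, $\alpha_{ll}\ge1/A_{ll}$ for every $l$.
Equation \eqref{eq:diagA} at the indices $j$ and $k$ therefore gives
\[
A_{jj}-\frac{(b_i-b_k)^2}{A_{jj}}\ge\frac\rho m\,b_ib_k,\qquad
A_{kk}-\frac{(b_i-b_j)^2}{A_{kk}}\ge\frac\rho m\,b_ib_j .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{(b_j-b_k)^2}{A_{ii}}\le\frac{(b_j-b_k)^2}{A_{jj}+A_{kk}}
\le\frac{(b_i-b_k)^2}{A_{jj}}+\frac{(b_i-b_j)^2}{A_{kk}} .
\]
Adding the two preceding inequalities, we obtain
\[
A_{ii}-\frac{(b_j-b_k)^2}{A_{ii}}\ge\frac\rho m\,b_i(b_j+b_k)
>\frac\rho m\,b_jb_k .
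\]
The last step uses $b_i\ge b_3$ and $3\in\{j,k\}$. Since
$\alpha_{ii}=1/A_{ii}$ and $\cR_{ii}>0$, the right side of \eqref{eq:diagA}
at the index $i$ exceeds $\rho$. This is a contradiction.
\end{proof}

\section{Off-diagonal equations and the proof of automatic symmetry}
\label{sec:auto}

\begin{lemma}\label{lem:edge}
Let $g$ be Einstein, and assume \eqref{eq:gauge}. If $\alpha_{jk}\ne0$, then
\begin{equation}\label{eq:edge}
4+\frac{2\tr A}{\det A}\,(b_jb_k-b_i^2)
=m\Bigl(\frac{b_i}{b_j}+\frac{b_i}{b_k}-2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}(ii), $\cR_{jk}=4\alpha_{jk}+2(\tr A)A_{jk}/\det A$.
Insert \eqref{eq:off1}, compare with \eqref{eq:off2}, and divide by
$\alpha_{jk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
Assume \eqref{eq:gauge}. For $i=3$, the left side of \eqref{eq:edge} is at
least $4$ and the right side is at most $0$. Hence $\alpha_{12}=0$, and
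$A_{12}=0$ by \eqref{eq:off1}. The cofactor identity
\[
(\det A)\,\alpha_{12}=(\cof A)_{12}=A_{13}A_{23}-A_{12}A_{33}
\]
then gives $A_{13}A_{23}=0$.

Suppose that $A$ is not diagonal. Then exactly one of $A_{13},A_{23}$ is
nonzero. Call it $A_{jk}$. The remaining index $i$ lies in $\{1,2\}$, and
the $i$th axis is invariant under $A$. Put
$\Delta=A_{jj}A_{kk}-A_{jk}^2>0$, so that
\[
\det A=A_{ii}\Delta,\qquad \alpha_{jk}=-A_{jk}/\Delta\ne0 .
\]
Equation \eqref{eq:off1} gives $b_i^2-b_jb_k=\Delta>0$. Equation
\eqref{eq:edge} and the arithmetic--geometric mean inequality now yield
\[
4-\frac{2\tr A}{A_{ii}}=m\Bigl(\frac{b_i}{b_j}+\frac{b_i}{b_k}-2\Bigr)
\ge2m\Bigl(\frac{b_i}{\sqrt{b_jb_k}}-1\Bigr)>0 .
\]
Thus $A_{ii}>A_{jj}+A_{kk}$, contrary to Proposition~\ref{prop:axis}.

Therefore $A$ is diagonal and commutes with $B$. The diagonal matrices in
$\SO(3)$ form a Klein four group contained in $K(g)$.
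\end{proof}

\section{The diagonal case: setup}\label{sec:setup}

We turn to Theorem~\ref{thm:enhance}. Let $g$ be Einstein, with $B$ as in
\eqref{eq:gauge} and $A=\diag(a_1,a_2,a_3)$. Proposition~\ref{prop:axis}
gives
\begin{equation}\label{eq:triangle}
a_1<a_2+a_3,\qquad a_2<a_1+a_3 .
\end{equation}
With $r_i$ as in Lemma~\ref{lem:R}, the Einstein equations are
\begin{align}
\rho&=r_i+m\,\frac{a_i^2-(b_j-b_k)^2}{a_ib_jb_k},\label{eq:A}\\
\rho&=\frac{2N}{b_i}+\frac{b_i^2-b_k^2-a_j^2}{a_jb_ib_k}
+\frac{b_i^2-b_j^2-a_k^2}{a_kb_ib_j}.\label{eq:B}
\end{align}
The first is \eqref{eq:diagA}, and the second is
$b_i\,\partial S/\partial b_i=-m\rho$. Multiply \eqref{eq:B} by $m$ and add
\eqref{eq:A} at the indices $j$ and $k$. The result is
\begin{equation}\label{eq:C}
(m+2)\rho=\frac{2m}{b_i}\Bigl(N+\frac{b_i-b_k}{a_j}+\frac{b_i-b_j}{a_k}\Bigr)
+r_j+r_k .
\end{equation}

Until the end of the proof of Proposition~\ref{prop:scalarB}, we suppose
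that \emph{$B$ is not scalar}. After rescaling $g$,
\[
1=b_1\ge b_2\ge b_3,\qquad b_3<1 .
\]
Put
\[
\theta=\frac{1-b_2}{1-b_3}\in[0,1],\qquad \Lambda=\max\{a_1,a_2,a_3\}.
\]
Since $1-\theta=(b_2-b_3)/(1-b_3)$, we have
\begin{equation}\label{eq:theta}
b_2-b_3\le1-\theta\le b_2 .
\end{equation}
Take the difference of \eqref{eq:C} at $i=1$ and $i=3$, and multiply it by
$b_3/\bigl(2m(1-b_3)\bigr)$. This gives the identity
\begin{equation}\label{eq:main}
N=\frac{1+b_3}{a_2}+\frac{\theta b_3}{a_3}+\frac{1-\theta}{a_1}+E,
\qquad E=\frac{b_3(r_3-r_1)}{2m(1-b_3)} .
\end{equation}

\section{Necessary inequalities}\label{sec:inequalities}

We first control the remainder $E$, uniformly as $b_3\to1$.

\begin{lemma}\label{lem:E}
We have
\[
-\frac{1-\theta}{2a_1}\le E\le
\max\Bigl\{\frac{1+b_3}{ma_2},\ \frac1{2a_3}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:R}(iii) and equation \eqref{eq:A} give two expressions for
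$E$:
\begin{align}
E&=\frac{b_3(a_3-a_1)(a_1+a_3-a_2)}{m(1-b_3)a_1a_2a_3},\label{eq:E1}\\
E&=\frac1{2b_2(1-b_3)}\Bigl(a_1-b_3a_3-\frac{(b_2-b_3)^2}{a_1}
+\frac{b_3(1-b_2)^2}{a_3}\Bigr).\label{eq:E2}
\end{align}
By \eqref{eq:triangle}, $a_1+a_3-a_2>0$.

Suppose that $a_1<b_3a_3$. Then $E>0$ by \eqref{eq:E1}, while \eqref{eq:E2}
gives
\[
E\le\frac{b_3(1-b_2)^2}{2b_2(1-b_3)a_3}\le\frac1{2a_3}.
\]

Suppose that $a_1\ge b_3a_3$. Then \eqref{eq:E2} gives
\[
E\ge-\frac{b_2-b_3}{b_2}\cdot\frac{1-\theta}{2a_1}\ge-\frac{1-\theta}{2a_1}.
\]
Moreover $a_3-a_1\le(1-b_3)a_3$ and $b_3(a_1+a_3-a_2)\le(1+b_3)a_1$. Hence
\eqref{eq:E1} gives $E\le(1+b_3)/(ma_2)$.
\end{proof}

The lower bound for $E$, together with \eqref{eq:main} and \eqref{eq:theta},
yields
\begin{equation}\label{eq:weak}
N\ge\frac{1+b_3}{a_2}+\frac{1-\theta}{2a_1}\ge\frac{1+b_2/2}{\Lambda}.
\end{equation}
This bounds $\Lambda$ from below by a quantity of order $1/N$. The next
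proposition improves it to a bound independent of $N$.

\begin{proposition}\label{prop:gap}
We have
\[
\min\{a_2,a_3\}>\max\Bigl\{\frac9{10},\ \frac47(1+b_3)\Bigr\}.
\]
\end{proposition}

\begin{proof}
Choose $j\in\{2,3\}$ with $a_j=\min\{a_2,a_3\}$. Put $t=b_3$ if $j=2$, and
$t=b_2$ if $j=3$. In both cases $b_3\le t\le b_2$.

By Lemma~\ref{lem:R}(iii) and \eqref{eq:triangle}, $r_j$ is the smaller of
$r_2$ and $r_3$. The maximum $\Lambda$ is attained at an index other than
$j$, so $r_j\le2/\Lambda$ by Lemma~\ref{lem:R}(iv). Equation \eqref{eq:A} at
the index $j$ and equation \eqref{eq:C} at the index $1$ give
\[
\rho=r_j+m\,\frac{a_j^2-(1-t)^2}{a_jt},\qquad
(m+2)\rho\ge2m\Bigl(N+\frac{1-t}{a_j}\Bigr)+2r_j .
\]
Eliminating $\rho$ and using $r_j\le2/\Lambda$, we obtain
\begin{equation}\label{eq:psi}
\psi(a_j)\ge2Nt-\frac{2t}\Lambda,\qquad
\psi(y):=(m+2)y-\frac{(m+2)(1-t)^2+2t(1-t)}{y}.
\end{equation}
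The function $\psi$ is strictly increasing for $y>0$. Consider the convex
quadratic
\[
f(y)=y\Bigl(\psi(y)-2Nt+\frac{2t}y\Bigr)
=(m+2)y^2-2Nty+2t^2-(m+2)(1-t)^2 .
\]
Since $\Lambda\ge a_j$, inequality \eqref{eq:psi} implies $f(\Lambda)\ge0$.

By \eqref{eq:weak}, $\Lambda\ge y_0:=(1+t/2)/N$. Since $m\ge3$,
\[
f(y_0)=\frac{m+2}{N^2}\Bigl(1+\frac t2\Bigr)^2-1-N(1-t)^2
\le\frac5{16}\cdot\frac94-1<0 .
\]
Thus $\Lambda$ is at least the larger root of $f$. If $y>0$ and $f(y)<0$, it
follows that $\Lambda>y$, and then
\[
\psi(a_j)\ge2Nt-\frac{2t}\Lambda>2Nt-\frac{2t}y>\psi(y).
\]
So $a_j>y$ whenever $f(y)<0$.

It remains to check that $f$ is negative at $9/10$ and at $4(1+t)/7$. Write
$f=(m-3)f_1+f_2$, where
\[
f_1(y)=y^2-2ty-(1-t)^2,\qquad f_2(y)=5y^2-8ty-5+10t-3t^2 .
\]
At $y=9/10$,
\[
100f_1=-100t^2+20t-19,\qquad 20f_2=-60t^2+56t-19 .
\]
At $y=4(1+t)/7$,
\[
49f_1=-89t^2+74t-33,\qquad 49f_2=-291t^2+426t-165 .
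\]
The discriminants of these four polynomials in $t$ are $-7200$, $-1424$,
$-6272$ and $-10584$. All four polynomials are therefore negative. Since
$t\ge b_3$, the proposition follows.
\end{proof}

The eigenvalue $a_1$ is not covered by Proposition~\ref{prop:gap}. We
estimate it together with its coefficient in \eqref{eq:main}.

\begin{lemma}\label{lem:a1}
We have
\[
\Sigma:=\frac{\theta b_3}{a_3}+\frac{1-\theta}{a_1}<\frac53 .
\]
\end{lemma}

\begin{proof}
If $a_1\ge\min\{a_2,a_3\}$, then $a_1,a_3>9/10$ and $\Sigma<10/9$.

Now let $a_1<\min\{a_2,a_3\}$. By Lemma~\ref{lem:R}(iii) and
Proposition~\ref{prop:gap},
\[
r_1\le\frac{a_1}{a_2a_3}\le\frac1\Lambda<\frac{10}9,\qquad
r_2+r_3\ge\frac{2a_1}{a_2a_3}\ge2r_1 .
\]
Equation \eqref{eq:C} at $i=1$ gives $(m+2)\rho\ge2mN+2r_1$. Since $m\ge3$,
\[
\frac{\rho-r_1}m\ge\frac{2N-r_1}{m+2}>\frac{2m+8/9}{m+2}>\frac43 .
\]
Put $q=(1-\theta)/a_1$, so that $(b_2-b_3)/a_1=(1-b_3)q$. Equation
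\eqref{eq:A} at $i=1$ now gives
\begin{equation}\label{eq:q}
1>(1-b_3)^2q^2+\frac{4b_2b_3}{3a_1}.
\end{equation}

\smallskip
\noindent\emph{Case $b_3\le1/2$.}
By \eqref{eq:theta}, $b_2/a_1\ge q$. Hence
$1>(1-b_3)^2q^2+\frac43b_3q$. The right side increases with $q\ge0$, and at
$q=10/9$ it equals
\[
\frac{100b_3^2-80b_3+100}{81}\ge\frac{84}{81}>1 .
\]
Thus $q<10/9$. Also $\theta b_3/a_3<5/9$, so $\Sigma<5/3$.

\smallskip
\noindent\emph{Case $b_3>1/2$.}
Here $b_2=1-\theta(1-b_3)\ge1-\theta/2$. By \eqref{eq:q},
\[
q\le\frac{3(1-\theta)}{4b_2b_3}\le\frac32\cdot\frac{1-\theta}{1-\theta/2}
\le\frac32\Bigl(1-\frac\theta2\Bigr).
\]
Proposition~\ref{prop:gap} gives $b_3/a_3<7b_3/\bigl(4(1+b_3)\bigr)<7/8$.
Therefore $\Sigma\le\frac32+\frac\theta8\le\frac{13}8<\frac53$.
\end{proof}

\section{The sign of the diagonal difference}\label{sec:difference}

\begin{proposition}\label{prop:scalarB}
If $n\ge6$ and $g$ is Einstein with $A$ and $B$ diagonal, then $B$ is scalar.
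\end{proposition}

\begin{proof}
Otherwise \eqref{eq:main} and the results of Section~\ref{sec:inequalities}
apply. By Proposition~\ref{prop:gap}, $(1+b_3)/a_2<7/4$. By
Lemma~\ref{lem:E}, Proposition~\ref{prop:gap} and $m\ge3$,
\[
E<\max\Bigl\{\frac7{12},\frac59\Bigr\}=\frac7{12}.
\]
Inserting these bounds and Lemma~\ref{lem:a1} into \eqref{eq:main}, we get
\[
N<\frac74+\frac53+\frac7{12}=4 .
\]
This contradicts $N=n-2\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enhance}]
Since $A$ and $B$ commute, an element of $\SO(3)$ makes both diagonal, with
\eqref{eq:gauge} in force. By Proposition~\ref{prop:scalarB}, we may rescale
so that $B=I$. Equation \eqref{eq:B} then reads $\rho=2N-a_j-a_k$ for every
pair $j\ne k$. Hence $a_1=a_2=a_3$.
\end{proof}

\begin{remark}
Some lower bound on $m$ is needed in Proposition~\ref{prop:scalarB}. For
$m=1$, equations \eqref{eq:A} and \eqref{eq:B} have the solution
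\[
A=\diag(\tfrac13,1,1),\qquad B=\diag(1,\tfrac13,\tfrac13),\qquad
\rho=\tfrac{10}3 .
\]
This is the nearly K\"ahler metric on $\SO(4)$, placed so that its symmetry
group is a different copy of $\SO(3)$. By contrast,
Sections~\ref{sec:bound} and~\ref{sec:auto} use only $m>0$ and $\rho>0$.
\end{remark}

\section{Synthesis: proof of the classification}\label{sec:synthesis}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $g$ be an invariant Einstein metric. By Theorems~\ref{thm:auto}
and~\ref{thm:enhance}, a multiple of $g$ has $A=aI$ and $B=I$. At such a
pair the gradients in \eqref{eq:EL} are scalar matrices, because $S$ is
$\SO(3)$-invariant. The Einstein condition is therefore equivalent to
\eqref{eq:A} and \eqref{eq:B}, which become
\[
\rho=\frac1a+ma=2N-2a .
\]
Equivalently,
\[
(m+2)a^2-2Na+1=0 .
\]
The roots are the numbers $a_\pm$ in \eqref{eq:jensen}. Thus $g$ is a
multiple of $g_+$ or $g_-$, and both of these metrics are Einstein.

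To distinguish them, note that $\dim V_3(\R^n)=3N$. The quantity
$\scal_g\cdot\operatorname{Vol}(g)^{2/(3N)}$ is unchanged by scaling and by
isometries. At $(aI,I)$ it is a fixed positive multiple of
\[
F(a)=a^{1/N}\Bigl(\frac1a+2mN-ma\Bigr),
\]
and
\[
F'(a)=-\frac mN\,a^{1/N-2}\bigl((m+2)a^2-2Na+1\bigr).
\]
Hence $F$ is strictly increasing on $[a_-,a_+]$, and $F(a_-)<F(a_+)$. So no
multiple of $g_+$ is isometric to $g_-$.
\end{proof}

\end{document}
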